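\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{tikz-cd}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathscr{T}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\operatorname{mod}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\edge}{\operatorname{edge}}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title{The first obstruction and the octahedral axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
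We give a short proof of Muro's theorem that a Puppe triangulated category satisfies the octahedral axiom if its first obstruction to an enhancement vanishes. A single argument covers the linear and the non-additive obstruction. It also yields the cohomological characterizations of pre-triangulated DG, $A$-infinity, and spectral categories, and shows that for free $\Z/4$-modules the first obstruction is already non-zero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Freyd \cite{Fre66} and Heller \cite{Hel68} discovered that exact triangles can be recognized by homological algebra. Let $\T$ be triangulated in the sense of Puppe \cite{Pup62}, so that Verdier's octahedral axiom \cite{Ver96} is not assumed. The category $\fp(\T)$ of finitely presented right $\T$-modules is then Frobenius abelian, and an exact triangle
\[X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}\Sigma X\]
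gives an extension
\[\Sigma^{-1}M\hookrightarrow X\longrightarrow Y\longrightarrow Z\twoheadrightarrow M,\qquad M=\Coker g.\]
Its class $\varphi(M)\in\Ext^3_\T(M,\Sigma^{-1}M)$ depends only on $M$, is natural in $M$, and determines which triangles are exact.

Muro \cite{Mur18} placed $\varphi$ in the term $E_2^{0,3}$ of a spectral sequence converging to the cohomology of the graded category $\T_\Sigma$. There is a linear version, over a field, and a non-additive version, which is always defined. An enhancement, algebraic or topological respectively, makes $\varphi$ a permanent cycle, so $d_2(\varphi)$ is a first obstruction to its existence. The theorem that concerns us is \cite[Theorems 6.1 and 7.5]{Mur18}: in either version,
\[d_2(\varphi)=0\quad\Longrightarrow\quad\T\text{ satisfies the octahedral axiom.}\]
The conclusion is not automatic, by the recent examples in \cite{CIL26}.

Our proof has two steps. First, the equation $d_2(\varphi)=0$ provides a functor $F$ from $\fp(\T)$ to the derived category of $\T$-modules which sends $M$ to the complex $X\to Y\to Z$ above, up to isomorphism. Second, $F$ takes short exact sequences to exact triangles, and their connecting morphisms are forced, because a complex of projectives in degrees $0,1,2$ has no cohomology in degree $3$. It follows that any extension of two such complexes is again a value of $F$. Written with matrices, this is Neeman's mapping cone form of the octahedral axiom \cite{Nee01}.

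Several ingredients come from the proof in \cite{Mur18}: the appeal to Neeman's criterion, the short exact sequence of modules attached to a mapping cone, and the three cochains that witness $d_2(\varphi)=0$. Our $F(M)$ is, up to truncation, the push-out extension used there. That proof shows that the existence of an exact cone is invariant under homotopies of squares, transfers the problem to the stable module category, and then corrects maps of push-outs until they form a short exact sequence of extensions. The non-additive case requires a further adaptation with normalized cochains. Reading the push-outs as a functor to the derived category removes all these steps. It also makes idempotent completeness unnecessary.

Necessary and sufficient conditions for the octahedral axiom have since been found by He and Le \cite{HL26}, using local obstructions and exact lifts along short exact sequences, and by D\'iaz Cabrera and Muro \cite{DCM26}, using a secondary cohomology operation. To obtain the theorem from either of them one needs the proof of that criterion and, in addition, a comparison of its obstruction with $d_2$. We use neither. The idea of tying the axioms to a category of triangles goes back to Neeman \cite{Nee91}. Pirashvili \cite{Pir07} described triangles as a square-zero extension of the category of arrows, and $F$ is close in spirit to a splitting of such an extension.

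In Section \ref{marked} we translate triangles into complexes. In Section \ref{spectral} we recall the spectral sequences and construct $F$. The theorem is proved in Section \ref{octahedral}, where we also see that for an invertible $\varphi$ the same argument gives Puppe's axioms.

The last two sections are applications. In Section \ref{enhancements} we recover the relation between $\varphi$ and enhancements, and the characterizations of pre-triangulated categories. In Section \ref{example} we prove that $d_2(\varphi)\neq0$ for the triangulated category of free $\Z/4$-modules. The argument of \cite[Section 8]{Mur18}, based on topological Hochschild homology, shows that one of $d_2,d_3,d_4$ is non-zero on $\varphi$ without determining which. The classification of Toda brackets and the formula for Heller's anticommutativity condition \cite[Theorem 4.2 and Proposition 5.7]{Mur18} are not needed here, and we do not reprove them.

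\section{Heller's classes and marked complexes}\label{marked}

Throughout, $\T$ is a small additive category with an automorphism $\Sigma$, and $\fp(\T)$ is Frobenius abelian. We identify objects of $\T$ with representable modules and extend $\Sigma$ to all modules. Complexes are chain complexes of $\T$-modules in degrees $\geq0$. We write $\D$ for the derived category of all $\T$-modules, $[1]$ for its shift, and $\epsilon\colon E\to H_0E$ for the canonical map of a complex $E$.

Let $\varphi$ be a family of classes $\varphi(M)\in\Ext^3_\T(M,\Sigma^{-1}M)$, natural with respect to the morphisms of $\fp(\T)$.

\begin{definition}
A \emph{marked complex} is a complex $E$ with homology only in degrees $0$ and $2$ and with $H_0E$ finitely presented, together with an isomorphism $\Sigma^{-1}H_0E\cong H_2E$. A morphism in $\D$ between marked complexes is \emph{marked} if it commutes with these isomorphisms. We say that $E$ is \emph{$\varphi$-exact} if the extension
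\begin{equation}\label{extension}
\Sigma^{-1}H_0E\cong H_2E\hookrightarrow E_2/dE_3\longrightarrow E_1\longrightarrow E_0\twoheadrightarrow H_0E
\end{equation}
represents $\varphi(H_0E)$.
\end{definition}

\begin{proposition}\label{unique}
Marked isomorphisms preserve $\varphi$-exactness. Two $\varphi$-exact complexes with the same $H_0$ are related by a marked isomorphism inducing the identity on $H_0$.
\end{proposition}

\begin{proof}
Up to a universal sign, the class of \eqref{extension} is the last arrow of the truncation triangle
\[(H_2E)[2]\longrightarrow E\xrightarrow{\epsilon}H_0E\longrightarrow(H_2E)[3].\]
The first claim holds because this triangle and $\varphi$ are natural. In the second claim the two triangles have the same last arrow, and we complete the identity of that arrow to an isomorphism of triangles.
\end{proof}

A triangle $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}\Sigma X$ in $\T$, abbreviated $(f,g,h)$, is \emph{acyclic} if the doubly infinite sequence obtained by applying the powers of $\Sigma$ is exact in $\fp(\T)$. Its \emph{rotation} is $(g,h,-\Sigma f)$. An acyclic triangle is the same thing as a marked complex $X\to Y\to Z$ of objects of $\T$ in degrees $2,1,0$, the third arrow being
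\[Z\twoheadrightarrow H_0\cong\Sigma H_2\hookrightarrow\Sigma X.\]
Morphisms of acyclic triangles are the marked chain maps. We can therefore speak of \emph{$\varphi$-exact triangles}. To say that $\varphi$ \emph{corresponds} to a Puppe triangulated structure, in Heller's classification, means that the exact triangles are precisely the $\varphi$-exact ones \cite[Section 3]{Mur18}.

\section{The local-to-global spectral sequence}\label{spectral}

We recall the two bicomplexes of \cite{Mur18} in a common notation. The graded category $\T_\Sigma$ has morphisms $\T_\Sigma^n(X,Y)=\T(X,\Sigma^nY)$. Passing to degree $0$ parts identifies graded $\T_\Sigma$-modules and their degree $0$ morphisms with $\T$-modules and their morphisms. A morphism $M\to N$ of degree $-1$ becomes a morphism $M\to\Sigma^{-1}N$.

In the \emph{linear case}, $\T$ and $\Sigma$ are linear over a field, tensor products are taken over it, and $\langle V\rangle=V$. In the \emph{non-additive case}, tensor products are taken over $\Z$, and $\langle V\rangle$ is the free graded abelian group on the graded set $V$. For $M$ in $\fp(\T_\Sigma)$ put
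\[B_q(M)=\bigoplus_{X_0,\dots,X_q}\langle M(X_0)\rangle\otimes\bigotimes_{j=1}^q\langle\T_\Sigma(X_j,X_{j-1})\rangle\otimes\T_\Sigma(-,X_q).\]
The differential $d$ is the alternating sum of the compositions of adjacent factors.

Then $B(M)$ is a projective resolution of $M$, functorial in $M$. This is classical in the linear case. In the non-additive case it is due to Andr\'e \cite[Proposition 13.2]{And67}, and can be seen as follows. If $M$ is representable, inserting its identity as a new first factor contracts the augmented complex. In general, take a simplicial resolution $P_\bullet\to M$ by objects of $\T$. Each $P_\bullet(X)\to M(X)$ is a weak equivalence of simplicial sets in every degree, so each $B_q(P_\bullet)\to B_q(M)$ is a quasi-isomorphism. Hence $B(M)\simeq\operatorname{Tot}B(P_\bullet)\simeq P_\bullet\simeq M$.

A cochain $\psi\in K^{p,q}$ of degree $r$ assigns to each chain of homogeneous morphisms $M_0\xleftarrow{g_1}\cdots\xleftarrow{g_p}M_p$ in $\fp(\T_\Sigma)$ a morphism
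\[\psi(g_1,\dots,g_p)\colon B_q(M_p)\longrightarrow M_0\]
of degree $r+\sum|g_i|$. In the linear case it must be multilinear. The vertical differential $d_v$ is precomposition with $d$, and the horizontal one is
\begin{multline*}
(d_h\psi)(g_1,\dots,g_{p+1})=(-1)^{r|g_1|}g_1\psi(g_2,\dots,g_{p+1})\\
+\sum_{i=1}^p(-1)^i\psi(\dots,g_ig_{i+1},\dots)+(-1)^{p+1}\psi(g_1,\dots,g_p)B(g_{p+1}).
\end{multline*}
Taking vertical cohomology first, we get a spectral sequence whose term $E_2^{p,q}$ is the $p$th cohomology of $\fp(\T_\Sigma)$ with coefficients in $\Ext^{q,*}_{\T_\Sigma}$, Hochschild or non-additive according to the case.

From now on $\varphi\in E_2^{0,3}$ has degree $-1$, in either spectral sequence. It restricts to a natural family as in Section \ref{marked}. We let a cocycle on a projective resolution represent the extension obtained by push-out along it. The opposite sign convention replaces $\varphi$ with $-\varphi$, which does not affect the condition $d_2(\varphi)=0$.

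\begin{proposition}\label{functor}
If $d_2(\varphi)=0$, there is a functor $F\colon\fp(\T)\to\D$ with $H_0F=\id$ whose values are $\varphi$-exact complexes and marked morphisms.
\end{proposition}

\begin{proof}
By the definition of $d_2$ for a bicomplex, there are $\alpha\in K^{0,3}$ representing $\varphi$, $\beta\in K^{1,2}$, and $\gamma\in K^{2,1}$ with $d_v\alpha=0$, $d_v\beta=d_h\alpha$, and $d_v\gamma=d_h\beta$. Pass to degree $0$ parts. For morphisms $L\xrightarrow{f}M\xrightarrow{g}N$ in $\fp(\T)$ we obtain
\begin{align*}
\alpha_M&\colon B_3(M)\to\Sigma^{-1}M,&\alpha_Md&=0,\\
\beta_g&\colon B_2(M)\to\Sigma^{-1}N,&\beta_gd&=(\Sigma^{-1}g)\alpha_M-\alpha_NB(g),\\
\gamma_{g,f}&\colon B_1(L)\to\Sigma^{-1}N,&\gamma_{g,f}d&=(\Sigma^{-1}g)\beta_f-\beta_{gf}+\beta_gB(f).
\end{align*}
By the first equation we have a complex
\[F(M)=\Bigl(\cdots\to B_3(M)\xrightarrow{\mat{d\\-\alpha_M}}B_2(M)\oplus\Sigma^{-1}M\xrightarrow{\mat{d&0}}B_1(M)\xrightarrow{d}B_0(M)\Bigr).\]
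It contains $\Sigma^{-1}M[2]$ with quotient $B(M)$, so its homology is $M$ in degree $0$ and $\Sigma^{-1}M$ in degree $2$. This marks it. Its extension \eqref{extension} is the push-out along $\alpha_M$, so it is $\varphi$-exact.

Define $F(g)$ as $\mat{B(g)&0\\\beta_g&\Sigma^{-1}g}$ in degree $2$ and as $B(g)$ elsewhere. By the second equation it is a chain map, and it induces $g$ and $\Sigma^{-1}g$ on homology. By the third equation, $\mat{0\\\gamma_{g,f}}\colon F(L)_1\to F(N)_2$ is a homotopy between $F(g)F(f)$ and $F(gf)$. Finally, $F(\id)$ is idempotent and invertible in $\D$, so it is the identity.
\end{proof}

\section{The octahedral axiom}\label{octahedral}

The next result says that $\varphi$-exact triangles are closed under extensions. It is the heart of the proof.

\begin{proposition}\label{key}
Assume $d_2(\varphi)=0$. Let $C'\hookrightarrow C\twoheadrightarrow C''$ be a short exact sequence of complexes, where $C'$ and $C''$ are $\varphi$-exact triangles. Then $C$ has a marking for which it is $\varphi$-exact and both arrows are marked.
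\end{proposition}

\begin{proof}
Since $H_1C''=0$, applying $H_0$ gives a short exact sequence
\[L\overset{i}{\hookrightarrow}M\overset{p}{\twoheadrightarrow}N\]
in $\fp(\T)$. Let $L\to M\to N\xrightarrow{\delta}L[1]$ be its exact triangle in $\D$.

The composite $F(p)F(i)$ factors through the acyclic complex $F(0)$, so it vanishes, and $F(p)$ factors through the cone of $F(i)$. The resulting map from the cone to $F(N)$ is an isomorphism, because $F(L)\to F(M)\to F(N)$ is short exact on homology in every degree. We thus have two exact triangles in $\D$,
\[
\begin{tikzcd}
C'\arrow[r]\arrow[d,"u'"]&C\arrow[r]\arrow[d,dashed,"u"]&C''\arrow[r,"w"]\arrow[d,"u''"]&{C'[1]}\arrow[d,"{u'[1]}"]\\
F(L)\arrow[r,"F(i)"]&F(M)\arrow[r,"F(p)"]&F(N)\arrow[r,"\tilde w"]&{F(L)[1].}
\end{tikzcd}
\]
Here $u'$ and $u''$ are marked isomorphisms inducing the identity on $H_0$, given by Proposition \ref{unique}.

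We claim that the right square commutes. The maps $\epsilon$ form a morphism from each row to the triangle $L\to M\to N\to L[1]$. Indeed, the first two extend to some morphism of triangles. Its third component agrees with $\epsilon$ on $H_0$ because $p$ is onto, and a map from a complex in degrees $\geq0$ to a module is determined by its effect on $H_0$. Therefore
\[\epsilon[1]\,u'[1]\,w=\delta\,\epsilon=\epsilon[1]\,\tilde w\,u''.\]
It follows that $u'[1]w-\tilde wu''$ factors through the fibre of $\epsilon[1]\colon F(L)[1]\to L[1]$, which is $\Sigma^{-1}L[3]$. But
\[\D(C'',\Sigma^{-1}L[3])=0,\]
since $C''$ is a complex of projectives concentrated in degrees $0,1,2$. This proves the claim.

There is therefore an isomorphism $u$ completing the diagram. Use it to transport the marking of $F(M)$ to $C$. Then $C$ is $\varphi$-exact by Proposition \ref{unique}, and the two arrows, being $u^{-1}F(i)u'$ and $(u'')^{-1}F(p)u$, are marked.
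\end{proof}

\begin{corollary}\label{fill}
Assume $d_2(\varphi)=0$. Consider $\varphi$-exact triangles
\[X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}\Sigma X,\qquad W\xrightarrow{e}X'\xrightarrow{f'}Y'\xrightarrow{g'}\Sigma W,\]
and maps $a\colon X\to X'$ and $b\colon Y\to Y'$ with $bf=f'a$. There is $c\colon Z\to\Sigma W$ such that $(a,b,c)$ is a morphism from $(f,g,h)$ to $(f',g',-\Sigma e)$ and the triangle
\begin{equation}\label{cone}
X\oplus W\xrightarrow{\mat{f&0\\-a&e}}Y\oplus X'\xrightarrow{\mat{-g&0\\b&f'}}Z\oplus Y'\xrightarrow{\mat{-h&0\\c&g'}}\Sigma X\oplus\Sigma W
\end{equation}
is $\varphi$-exact.
\end{corollary}

\begin{proof}
The first two arrows of \eqref{cone} form a complex $C$. It contains the complex of $(e,f',g')$, and the quotient is the complex of $(f,-g,-h)$, a triangle isomorphic to $(f,g,h)$. Proposition \ref{key} gives a third arrow making $C$ a $\varphi$-exact triangle. That arrow commutes with the inclusion and the projection, so it has the displayed form for some $c$. Consecutive arrows of an acyclic triangle compose to zero, which gives $cg=g'b$ and $(-\Sigma e)c=(\Sigma a)h$.
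\end{proof}

We use the following criterion of Neeman \cite[Definition 1.3.13 and Proposition 1.4.6]{Nee01}. A Puppe triangulated category satisfies the octahedral axiom if, for all exact triangles $(f,g,h)$ and $(f',g',h')$, every pair $(a,b)$ with $bf=f'a$ extends to a morphism of triangles $(a,b,c)$ whose mapping cone
\begin{equation}\label{neeman}
Y\oplus X'\xrightarrow{\mat{-g&0\\b&f'}}Z\oplus Y'\xrightarrow{\mat{-h&0\\c&g'}}\Sigma X\oplus Z'\xrightarrow{\mat{-\Sigma f&0\\\Sigma a&h'}}\Sigma Y\oplus\Sigma X'
\end{equation}
is exact.

\begin{theorem}\label{main}
Let $\T$ be a small additive category with an automorphism $\Sigma$, and let $\varphi$ correspond to a Puppe triangulated structure on $(\T,\Sigma)$. If $d_2(\varphi)=0$, in the linear or in the non-additive spectral sequence, then this structure satisfies the octahedral axiom.
\end{theorem}

\begin{proof}
In the situation of Neeman's criterion, put $W=\Sigma^{-1}Z'$ and $e=-\Sigma^{-1}h'$. The triangle $(e,f',g')$ is exact by the rotation axiom. Corollary \ref{fill} gives a morphism $(a,b,c)$ for which \eqref{cone} is exact, and \eqref{neeman} is the rotation of \eqref{cone}.
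\end{proof}

Corollary \ref{fill} does not presuppose Puppe's axioms, and it can be used to prove them. Call $\varphi$ \emph{invertible} if each $\varphi(M)$ is an isomorphism when viewed as a morphism $\Omega^3M\to\Sigma^{-1}M$ of the stable module category. Inverses of natural isomorphisms are natural, so this is the same as being a unit in the ring with Tate $\Ext$ coefficients considered in \cite{Mur18}.

\begin{corollary}\label{unit}
If idempotents split in $\T$, $\varphi$ is invertible, and $d_2(\varphi)=0$, then the $\varphi$-exact triangles form a triangulated structure satisfying the octahedral axiom.
\end{corollary}

\begin{proof}
These triangles are closed under isomorphisms. They include $X=X\to0\to\Sigma X$, which has $H_0=0$.

Existence is Heller's argument. Given $g\colon Y\to Z$ with cokernel $M$, represent
\[\varphi(M)\in\Ext^3_\T(M,\Sigma^{-1}M)\cong\Ext^1_\T(\Ker g,\Sigma^{-1}M)\]
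by $\Sigma^{-1}M\hookrightarrow X\twoheadrightarrow\Ker g$. The connecting morphism of this sequence is invertible in the stable category, so $X$ is projective and hence lies in $\T$. Thus $g$ is the second arrow of a $\varphi$-exact triangle. Dually, taking $M=\Sigma\Ker f$, every $f$ is the first arrow of one.

Let $\Delta$ and $\Delta'$ be $\varphi$-exact triangles having the same map $f$ as first and second arrow, respectively. Corollary \ref{fill} gives a morphism $(\id,\id,c)$ from $\Delta$ to the rotation of $\Delta'$, and it is invertible by the five lemma. Given either of $\Delta,\Delta'$, the other exists, so the rotation axiom holds in both directions. Corollary \ref{fill} now extends commutative squares to morphisms of triangles, and Theorem \ref{main} applies.
\end{proof}

\section{Enhancements}\label{enhancements}

We now connect the above with enhancements. The two propositions of this section follow the ideas of \cite[Sections 5 and 7]{Mur18}, where the contracting homotopy is adapted from \cite{JP91}. We include proofs in order to treat both cases at once and to phrase everything in terms of triangles.

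View $\psi\in K^{p,q}$ as a function $\psi(g_1,\dots,g_p;x,f_1,\dots,f_q)\in M_0(X_q)$, where $x\in M_p(X_0)$ is regarded as a morphism $X_0\to M_p$. A $q$-cochain $m$ of $\T_\Sigma$ with coefficients in itself defines $\xi(m)\in K^{0,q}$ by
\[\xi(m)(x,f_1,\dots,f_q)=(-1)^{|m||x|}x\cdot m(f_1,\dots,f_q).\]

\begin{proposition}
The spectral sequence converges to the Hochschild, respectively non-additive, cohomology of $\T_\Sigma$ with coefficients in itself. The edge morphism to $E_2^{0,q}$ is induced by $\xi$.
\end{proposition}

\begin{proof}
Write $\mathbf f=(f_1,\dots,f_q)$. For $p\geq1$ define $s\colon K^{p,q}\to K^{p-1,q}$ by
\[(s\psi)(g_1,\dots,g_{p-1};x,\mathbf f)=(-1)^p\psi(g_1,\dots,g_{p-1},x;\id_{X_0},\mathbf f).\]
In $d_hs\psi+sd_h\psi$ all terms cancel in pairs except the last term of $sd_h\psi$, which is $\psi$. So the rows are exact in positive degrees. For $p=0$, the equation $(d_h\psi)(x;\id,\mathbf f)=0$ says that $\psi=\xi(m)$ with $m(\mathbf f)=\psi(\id,\mathbf f)$. Also, $\xi$ is injective, $d_h\xi=0$, and $\xi$ takes the differential of cochains to $d_v$. Hence $\xi$ is a quasi-isomorphism onto the total complex.
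\end{proof}

Let $m$ be a $3$-cocycle of $\T_\Sigma$ of degree $-1$. In the non-additive case we take it to vanish whenever an argument is zero, which is possible in every cohomology class \cite[Theorem 1.10]{BD89}. Call an acyclic triangle $(f,g,h)$ \emph{$m$-exact} if
\[\id_X\in m(h,g,f)+(\Sigma^{-1}h)\,\T(X,\Sigma^{-1}Z)+\T(Y,X)\,f.\]
A DG, $A$-infinity, or spectral category with cohomology or homotopy $\T_\Sigma$ has such a cocycle, as does a topological enhancement of $\T$. It represents the universal Massey product or universal Toda bracket, and the coset above is the corresponding triple product $\langle h,g,f\rangle$ \cite{Kad80,BD89,BM07}. With the conventions of \cite{Mur18}, the exact triangles of an enhanced category are the $m$-exact ones; see \cite{BK91} and \cite[Theorem 13.2]{Hel68}. Likewise, a DG, $A$-infinity, or spectral category as above is \emph{pre-triangulated} when its $m$-exact triangles form a triangulated structure.

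\begin{proposition}\label{edge}
Let $\varphi=-\edge\{m\}$. A triangle is $m$-exact if and only if its rotation is $\varphi$-exact.
\end{proposition}

\begin{proof}
We may assume that $(f,g,h)$ is acyclic. It gives a projective resolution $P$ of $N=\Coker h$,
\[\cdots\longrightarrow X\xrightarrow{\partial_3=f}Y\xrightarrow{\partial_2=g}Z\xrightarrow{\partial_1=h}\Sigma X\xrightarrow{\partial_0}N.\]
In the non-additive case, divide $B(N)$ by the tensors $x\otimes f_1\otimes\cdots\otimes f_q\otimes u$ in which $x$ or some $f_j$ is zero. The quotient is a projective resolution of $N$, by the argument of Section \ref{spectral} with reduced free abelian groups, and $\xi(m)$ factors through it. In both cases the elements $(-1)^{n(n+1)/2}\partial_0\otimes\cdots\otimes\partial_n\otimes\id$ now define a map of resolutions out of $P$. So $\varphi(N)$ is represented on $P$ by
\[-(\Sigma^{-1}\partial_0)\,m(h,g,f)\colon X\longrightarrow\Sigma^{-1}N.\]
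The class of the rotation $(g,h,-\Sigma f)$ is represented by $-\Sigma^{-1}\partial_0$. Since $X$ and $Y$ are projective and $\Ker\partial_0$ is the image of $h$, the difference of these cocycles factors through $f$ exactly when $(f,g,h)$ is $m$-exact.
\end{proof}

The next statement is the form taken here by \cite[Theorems 5.5 and 7.3, Corollaries 6.2 and 7.6]{Mur18}. The minus sign comes from our conventions.

\begin{corollary}
If the $m$-exact triangles form a Puppe triangulated structure, then it corresponds to $\varphi=-\edge\{m\}$, which is an invertible permanent cycle. Conversely, if idempotents split in $\T$ and $\edge\{m\}$ is invertible, then the $m$-exact triangles form a triangulated structure satisfying the octahedral axiom.
\end{corollary}

\begin{proof}
By Proposition \ref{edge}, the $m$-exact and the $\varphi$-exact triangles coincide as soon as either class satisfies the rotation axiom. Under the first hypothesis the former class does. Every finitely presented $M$ is then $H_0$ of a $\varphi$-exact triangle, so $\varphi(M)$ is represented by an extension with projective middle terms, and is invertible. Under the second hypothesis, $d_2(\varphi)=0$ because $\varphi$ is in the image of the edge morphism, and Corollary \ref{unit} applies.
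\end{proof}

\section{Example of a non-vanishing first obstruction}\label{example}

Let $\T$ be the category of finitely generated free $\Z/4$-modules, with $\Sigma=\id$. By \cite{MSS07} it has a triangulated structure in which
\[\Z/4\xrightarrow{2}\Z/4\xrightarrow{2}\Z/4\xrightarrow{2}\Z/4\]
is exact. Let $\varphi$ be its class in the non-additive spectral sequence. The proof in \cite{MSS07} that $\T$ has no model examines multiplication by $2$ on a cone, and the argument below is an algebraic counterpart of that idea. The exceptional behaviour of this example with respect to square-zero extensions was observed in \cite{Pir07}.

\begin{proposition}
In this example $d_2(\varphi)\neq0$.
\end{proposition}

\begin{proof}
Otherwise we have the functor $F$ of Proposition \ref{functor}. It preserves finite products, as one sees on homology, so it is additive. Hence $2\cdot\id_{F(\Z/2)}=F(2\cdot\id_{\Z/2})=0$. By Proposition \ref{unique}, $F(\Z/2)$ is isomorphic to the complex of projectives
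\[\Z/4\xrightarrow{2}\Z/4\xrightarrow{2}\Z/4,\]
on which multiplication by $2$ must then be null-homotopic. A null-homotopy consists of $s_0,s_1\in\Z/4$ with
\[2s_0=2,\qquad 2s_0+2s_1=2,\qquad 2s_1=2.\]
The outer equations give $2s_0+2s_1=0$, contradicting the middle one.
\end{proof}

In particular $\varphi$ is not in the image of the edge morphism, and $\T$ has no topological enhancement. Since $\T$ does satisfy the octahedral axiom, the converse of Theorem \ref{main} fails. Another example of this failure is pointed out in the introduction of \cite{DCM26}.

\end{document}
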